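# Instance-Optimal Lazy Search Trees with Arbitrary Merges

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a deterministic online data structure for sets of ordered keys under creation, merge of arbitrarily interleaved sets, and split by rank. It serves any sequence of $m$ operations containing $q$ splits in $O(m+\mathrm{OPT}+q\log^6 m)$ time. Here $\mathrm{OPT}$ is the number of comparisons needed by the best algorithm designed for that one sequence, with advance knowledge of every operation and of the overall rank at which every split falls. The running time is therefore optimal up to a constant factor whenever $q\le m/\log^6 m$.

Lazy search trees (Sandlund & Wild, FOCS '20; Sandlund & Zhang, SODA '22) are optimal for a gap bound that ignores the order of operations, and they merge interleaved sets only in restricted situations. We remove both limitations. Apart from the additive term, our bound never exceeds the gap bound and can be a $\Theta(\log n)$ factor smaller. The proof turns the execution of the data structure into a family of hard inputs for the sequence it has just served.

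## 1 Introduction

A data structure for ordered data should sort its input only as far as its queries require. Dobkin and Munro [DM81] made this precise for selecting several ranks from a static set, and Karp, Motwani, and Raghavan [KMR88] treated queries that arrive online.

Lazy search trees [SW20] carry the idea to dynamic sets. If queries have cut $n$ keys into gaps $\Delta_1,\Delta_2,\dots$, the cost is governed by
$$B=\sum_i|\Delta_i|\log(n/|\Delta_i|).$$
(All logarithms are binary.) Using selectable heaps, Sandlund and Zhang [SZ22] reached $O(B+n)$ time, which is optimal in terms of the gap sizes. They noted that further progress needs a finer model.

The gap model misses two things. The first is time: an element pays for queries that were answered before it was inserted. Sandlund and Wild point out that this can waste a $\Theta(\log n)$ factor [SW20, Section 1.4].

The second is merging. The gaps of two interleaved sets do not fit into one ordered partition. Accordingly, [SW20] merges only sets with disjoint key ranges, and [SZ22] adds the merge of individual gaps. Mergeable dictionaries [FT98, IÖ10] do handle interleaved sets, also with splits by rank [Các23]. However, they keep every set sorted, so they spend $\Theta(n\log n)$ time even if no query is ever asked.

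In this paper we address both issues. We consider the following operations on a collection of disjoint sets with distinct keys.

- `MakeSet(e)` := Return a new set containing only the new element $e$.
- `Merge(S, S')` := Replace $S$ and $S'$ by their union. Their keys may interleave in any way.
- `Split(S, k)` := Replace $S$ by two sets, its $k$ smallest elements and the rest, and report its $k$th smallest element.

Insertion, deletion, selection, and extraction of the $k$ smallest elements reduce to these operations or to a split by key, which we also support (Section 7).

### 1.1 Results

Fix a run of $m$ operations that creates $n$ elements and performs $q$ splits. Let $\sigma$ be the list of its operations, including set names and split parameters $k_1,\dots,k_q$, but with the keys erased. Let $v_j$, the *threshold* of the $j$th split, be the key that it reports.

An input is *admissible* if it assigns the same $n$ keys to the $n$ elements, in any order, so that when $\sigma$ is executed, the set given to the $j$th split has exactly $k_j$ keys at most $v_j$, for every $j$. Up to order isomorphism, the admissible inputs depend only on $\sigma$ and on the ranks of the thresholds among all $n$ keys. These ranks are what the gap model records.

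Let $\mathrm{OPT}$ be the minimum, over all comparison algorithms that execute $\sigma$ correctly on every input, of the largest number of comparisons made on an admissible input. The competitor is offline, is tailored to $\sigma$ and to the ranks, and pays for nothing but comparisons. This benchmark is in the spirit of order-oblivious instance optimality [ABC17] and universal optimality [HHR+24].

The *history* of an input lists, for each split, which elements go to the lower set. Let $N$ be the number of distinct histories of admissible inputs. We show that $\mathrm{OPT}\ge\log N$, even for zero-error randomized algorithms, and we match this bound online.

**Theorem 1.1.** *There is a deterministic comparison-based data structure that serves every run online in time*
$$O(m+\log N+q\log^6 m)=O(m+\mathrm{OPT}+q\log^6 m).$$

Only splits contribute to the additive term. Creations and merges, however many there are, contribute $O(1)$ each.

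The main difficulty is fragmentation. Suppose we give each batch of new elements its own lazy structure. After merges, one split can cut through many batches, and $q$ splits can leave about $q^2$ fragments. We cannot afford to search among all of them, so fragments must be combined. Yet combining them can discard order information that we later pay to recover.

Our solution attaches a key interval to each fragment and combines only fragments with *identical* intervals. The interval of an element can then only shrink. Large fragments are cut at their medians. Small ones are cut along the canonical intervals of a balanced tree, which makes identical intervals common.

For the analysis, we replay the execution, but at each cut we choose at random which elements go to which part. Because intervals only shrink, every replay is realized by an admissible input. We then show that the history of this input reveals a constant fraction of the random choices, up to the additive terms.

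### 1.2 Application to lazy search trees

Let $q_e$ be the number of splits applied to sets derived, through merges and splits, from the singleton of $e$. Let $s_j$ be the size of the set given to the $j$th split. We show
$$\log N\;\le\;\min\Big\{B,\;\sum_e\log(q_e+1),\;\sum_j\log\binom{s_j}{k_j}\Big\}.$$
The first term is the gap bound, now valid under arbitrary merges. The second charges an element only for later queries that can reach it, as asked in [SW20]. The third is the selectable heap bound of [SZ22]. All three can exceed our running time by an $\Omega(\log n)$ factor on the same run.

Our result does not supersede earlier structures in every regime. We pay $O(\log^6 m)$ overhead per query where [SZ22] pays $O(\log n)$. Our bounds are amortized, and we do not obtain constant-time decrease-key.

Other recent extensions are in different directions. Lazy B-trees [RW25] treat external memory. The sync heap [BGK26] treats deletions whose results are not reported, in a single heap without merges.

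### 1.3 Organization

Section 2 proves the lower bound. Section 3 collects the tools we need on balanced trees. Section 4 describes the data structure, and Section 5 shows how a split finds its threshold. Section 6 contains the main argument, which relates the work done to $N$. Section 7 proves Theorem 1.1 and derives the applications. Section 8 concludes.

### 1.4 Corequisite reading

The paper can be read without knowing the internals of [SW20] or [SZ22]. We use linear-time selection [BFP+73], augmented AVL trees, and basic facts about Shannon entropy.

Several ingredients are classical. Deferred splitting at medians comes from [DM81, KMR88]. Canonical intervals come from Bentley's segment tree [Ben77]. Merging trees run by run comes from [FT98], and pruning by weighted medians is as in [FJ82].

## 2 Lower bound

**Theorem 2.1.** *Every comparison algorithm that executes $\sigma$ correctly on all inputs makes at least $\log N$ comparisons on some admissible input. For a zero-error randomized algorithm, the same holds in expectation.*

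*Proof.* Consider a deterministic algorithm as a decision tree. The orders reaching one leaf are the linear extensions of a partial order. Any two of them are connected by swaps of adjacent elements that stay within the leaf.

Suppose such a swap changes the history, and consider the first split that differs. It receives the same set under both orders, so the swapped elements are the $k$th and $(k+1)$th smallest of that set. The reported element therefore changes, which is impossible within one leaf. Hence each leaf has a single history.

Choose one admissible input for each of the $N$ histories. These inputs reach distinct leaves, whose average depth is at least $\log N$. Averaging over the random bits gives the randomized statement. ∎

## 3 Merging balanced trees

We use AVL trees with subtree sizes. They can be searched, split, and concatenated in logarithmic time. We merge interleaved trees in two ways.

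**Lemma 3.1** ([BT79, BFS16]). *Two AVL trees of sizes $1\le s\le t$ can be merged, maintaining subtree sizes, in time $O(s\log(1+t/s))$, which is $O\big(\log\binom{s+t}{s}\big)$.*

The second method is due to Farach and Thorup; see also [IÖ10]. We include the proof because we also count modified nodes. In this lemma, items are stored at the leaves and ties are broken by creation time. A node is *modified* if it is destroyed, or if its children or the leaves below it change.

**Lemma 3.2** ([FT98]). *Starting from empty trees, any $t\ge2$ insertions, deletions, splits, and merges of interleaved trees take $O(t\log^2t)$ time and cause $O(t\log^2t)$ node modifications. Any data that a node can compute from its children in constant time can be maintained within this bound.*

*Proof.* To merge two trees, cut them into the maximal runs that come from one tree in the merged order, and concatenate the runs. Each run costs $O(\log t)$ time and modifications, as does each other operation. It remains to count runs.

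Rank all items that ever appear. Let the potential be the sum, over consecutive items of every tree, of the logarithm of their rank difference. An insertion or deletion raises it by at most $\log t$, and a split does not raise it.

Consider a merge with $s\ge2$ runs. Let $d_i$ be the rank difference between the end of run $i$ and the start of run $i+1$. The merge adds the terms $\log d_1,\dots,\log d_{s-1}$. For each $1<i<s$, it removes a term of at least
$$\log(d_{i-1}+d_i)\ge 1+\tfrac12\log d_{i-1}+\tfrac12\log d_i.$$
So the potential changes by at most $\log t-(s-2)$. The total number of runs is therefore $O(t\log t)$. ∎

## 4 The data structure

Assume for now that we know an integer $L\ge2$ with $L=\Theta(\log m)$. Section 7 removes this assumption. Put $b=L^5$.

### 4.1 Representation

Each element of a set lies either in the set's *buffer* or in one of its *groups*. The buffer is a linked list of the elements that have never taken part in a split.

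A group is a nonempty collection of elements together with an interval $(a,c]$ containing their keys. It *covers* the values in that interval. The intervals of different groups may overlap arbitrarily. A group is either *raw*, stored as an unordered list, or *sorted*, stored as an AVL tree.

Each set also has two trees maintained by Lemma 3.2.

The *endpoint tree* has a leaf for each of the two interval endpoints of each group. It is used to find thresholds and the groups that cover them.

The *marker tree* holds values called *markers*, possibly with repetitions. We maintain that both endpoints of every group occur as markers of its set. Each internal node of the marker tree has two *slots*, which are intervals:

- its *span* $(x,y]$, where $x$ and $y$ are the first and last markers below it;
- its *seam* $(x,y]$, where $x$ is the last marker below its left child and $y$ is the first marker below its right child.

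A value lies in $O(L)$ slots, because the spans containing it lie on one root path and the seams are disjoint. Also, if $a<c$ are markers, then $(a,c]$ is a disjoint union of $O(L)$ slots, which can be found in $O(L)$ time. To see this, cover the leaves from $a$ to $c$ by maximal subtrees, and take their spans and the seams between them.

Each slot has at most one *resident*. This is a sorted group of size less than $b$ whose interval equals the slot. All other groups are *loose*. When a node is modified, its residents become loose; nothing else happens to them.

### 4.2 Operations on groups

Groups change in three ways, apart from being sorted.

**Halve.** Let a group have interval $(a,c]$ and size $s\ge b$, and let $\mu$ be its $\lfloor s/2\rfloor$th smallest key. Insert the marker $\mu$, and replace the group by two groups of the same kind with intervals $(a,\mu]$ and $(\mu,c]$. Dividing the elements takes $O(s)$ time for a raw group and $O(L)$ time for a sorted group.

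**Scatter.** Let a sorted group have size less than $b$, and let its interval be partitioned into $O(L)$ slots. Cut the group at the slot boundaries, in $O(L^2)$ time. Each nonempty piece becomes a group whose interval is its slot.

**Fuse.** When a piece arrives at a slot with no resident, it becomes the resident. Otherwise it is merged with the resident by Lemma 3.1. The result stays resident if its size is less than $b$, and becomes loose otherwise.

Raw groups are never fused, and every sorted group has size less than $2b$.

### 4.3 Operations on sets

`MakeSet(e)` creates a buffer containing $e$ and two empty trees.

`Merge(S, S')` concatenates the buffers, merges the marker trees, and merges the endpoint trees. It does not touch the contents of any group. Merging a tree with an empty tree takes constant time.

`Split(S, k)` proceeds as follows.

1. If the buffer is nonempty, turn it into a raw group with interval $(-\infty,\infty]$ and insert the markers $\pm\infty$.
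2. Find the threshold $v$ by Lemma 5.1, without changing any group.
3. Take every group that covers $v$ out of the endpoint tree, and out of its slot if it is a resident. For each such group, do the following while its size is at least $b$: halve it, return the half that does not cover $v$ to the set as a loose group, and continue with the other half. Call the final group its *remnant*. Sort the remnant if it is raw.
4. Split both trees into the values less than $v$ and the values at least $v$. Insert a marker $v$ into both marker trees.
5. For each remnant, with interval $(a,c]$, partition $(a,v]$ into slots of the lower marker tree and $(v,c]$ into slots of the upper marker tree. Scatter the remnant into these slots, fuse the pieces, and update the endpoint trees.

In Step 4, every group in the endpoint tree has $c<v$ or $a\ge v$. Its two endpoints, and the markers equal to them, therefore go to the same side. After Step 5, the lower set contains exactly the keys at most $v$.

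A split creates $O(n)$ groups and markers, so only polynomially many tree items are ever created, and all trees have height $O(L)$.

We call halvings and scatters *divisions*. Section 6 relies on four properties, all immediate from the description.

- **(P1)** The parts of a division have disjoint intervals contained in the interval of the divided group.
- **(P2)** Fused groups have the same interval, which the result inherits.
- **(P3)** A group is divided only during a split of its set, and only if it covers the threshold.
- **(P4)** After a split with threshold $v$, the intervals in the lower set lie in $(-\infty,v]$, and those in the upper set lie in $(v,\infty]$.

## 5 Threshold selection

A split must not spend much time on groups that do not cover its threshold, since it makes no progress on them. Give a sorted group weight $L^2$, and give a raw group $G$ weight $L^2+|G|$.

**Lemma 5.1.** *Let $v$ be the $k$th smallest key of a set with empty buffer, and let $W$ be the total weight of the groups covering $v$. Then $v$ and these groups can be found in $O(L^2+W)$ time.*

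*Proof.* A *position* is a place between consecutive leaves of the endpoint tree, or before or after all leaves. Let $\alpha(p)\le\beta(p)$ be the values on the two sides of position $p$, using $\mp\infty$ at the ends.

A group is *closed* at $p$ if both its endpoints precede $p$, and *open* if exactly one does. For $t\in[\alpha(p),\beta(p)]$, the number $\operatorname{rank}(t)$ of keys at most $t$ equals the total size of the closed groups plus the number of keys at most $t$ in the open groups.

Let $p^*$ be the position that separates the values less than $v$ from the others. The groups open at $p^*$ are exactly those that cover $v$.

We augment the endpoint tree in three ways.

- We store group sizes at right endpoints, with subtree sums.
- We store each group's weight positively at its left endpoint and negatively at its right endpoint, with subtree sums and minimum prefix sums.
- At each node, we store the last right endpoint among the groups whose left endpoint is below that node.

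We can then list the $g$ groups open at a position in $O((g+1)L)$ time.

Try $\theta=L^2,2L^2,4L^2,\dots$ in turn. We describe a trial that takes $O(\theta)$ time, never returns a wrong answer, and succeeds if $\theta\ge W$. This proves the lemma.

*Probing a position.* Call a position *light* if its open groups have total weight at most $\theta$. The two end positions are light. The minimum prefix sums give the nearest light position in either direction in $O(L)$ time.

For a light position $p$ and $t\in[\alpha(p),\beta(p)]$, let $\rho_p(t)$ be $\operatorname{rank}(t)$ with the open raw groups left out. Then
$$\rho_p(t)\le\operatorname{rank}(t)\le\rho_p(t)+\theta.$$
At most $\theta/L^2$ groups are open, so $\rho_p(t)$ can be computed in $O(\theta/L)$ time.

Call $p$ *low* if $\rho_p(\beta(p))+\theta<k$, and *high* if $\rho_p(\alpha(p))\ge k$. A low position has $\beta(p)<v$, so it precedes $p^*$. A high position has $\alpha(p)\ge v$, so it follows $p^*$.

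*Narrowing the range.* Number the positions from left to right. Let $\operatorname{next}(i)$ be the first light position at or after $i$. The last position is not low. Hence binary search finds an $i$ such that $\operatorname{next}(i)$ is not low, and either $i$ is the first position or $\operatorname{next}(i-1)$ is low. This search does not require monotonicity.

Put $p_1=\operatorname{next}(i)$. If $i$ is not the first position, then $\operatorname{next}(i-1)=i-1$, so $i-1<p^*$. In either case, $p_1\le p^*$ whenever $p^*$ is light.

Symmetrically, we find a light position $p_2$ that is not high, with $p_2\ge p^*$ whenever $p^*$ is light. The two searches use $O(L)$ probes and $O(\theta)$ time. If $p_1>p_2$, abandon the trial.

Call a group *inner* if both its endpoints lie between $p_1$ and $p_2$. Its keys lie in $(\beta(p_1),\alpha(p_2)]$. Since $p_1$ is not low and $p_2$ is not high,
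$$\operatorname{rank}(\alpha(p_2))-\operatorname{rank}(\beta(p_1))<(k+\theta)-(k-\theta)=2\theta.$$
So the inner groups hold fewer than $2\theta$ elements. Every leaf between $p_1$ and $p_2$ belongs to an inner group or to a group open at $p_1$ or $p_2$. We can thus collect all inner groups and all groups open at $p_1$ or $p_2$ in $O(\theta)$ time.

*Selecting.* Let $K$ be the total size of the groups closed at $p_1$. If $p_1\le p^*\le p_2$, these groups lie below $v$, and the groups starting after $p_2$ lie above $v$. In that case $v$ is the $(k-K)$th smallest collected key. We select this key, abandoning the trial if the index is out of range.

Copy the inner groups and the open raw groups into a list $U$ of size $O(\theta)$. There remain $g\le2\theta/L^2$ sorted groups, and in each we keep a range of surviving ranks.

While $U$ is nonempty, rank its median among all survivors. Either it is the answer, or we discard it together with all survivors on one side of it. This at least halves $U$.

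Once $U$ is empty, use instead the weighted median of the middle keys of the surviving ranges, weighted by range size. This discards at least a quarter of the survivors.

There are $O(L)$ rounds. The total time is $O(\theta+gL^2)=O(\theta)$.

*Checking.* Locate the position of the selected key. If that position is light, compute the key's exact rank in $O(\theta)$ time, and accept if it equals $k$. Otherwise abandon the trial. When $\theta\ge W$, the position $p^*$ is light, so $v$ is selected and accepted. ∎

## 6 Counting histories

A division of $s$ elements into nonempty parts of sizes $s_1,\dots,s_d$ has *entropy*
$$\log\frac{s!}{s_1!\cdots s_d!}.$$
The division is *proper* if $d\ge2$.

For the fixed run, let $E$ be the total entropy of all divisions, and let $E_0$ be the total entropy of the halvings of raw groups. Let $n'$ be the number of elements that ever enter a sorted group.

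A halving of size $s$ has entropy $\log\binom{s}{\lfloor s/2\rfloor}\ge s/2$. A proper scatter has size less than $b$ and entropy at least $1$. Therefore
$$\sum_{\text{raw halvings}}\text{size}\le 2E_0,\qquad\sum_{\text{proper divisions}}\text{size}\le bE.\tag{1}$$

The main result of this section is the following.

**Theorem 6.1.** $E+n'\log b=O(n+\log N+qL^6)$.

### 6.1 Replaying the execution

We *replay* the execution, keeping all its groups, sizes, intervals, and thresholds, and changing only which elements occupy the groups.

A group made from a buffer receives the elements of that buffer. A fusion takes the union of the current occupants. A division distributes its current occupants uniformly at random among its parts, subject to the original part sizes.

The *path* of an element is the sequence of groups it occupies. The collection $\mathcal P$ of all paths determines every random choice, so its Shannon entropy is $H(\mathcal P)=E$.

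At the end of the replay, give the occupants of each group the keys that this group held at the end of the real execution, matched by a fixed rule. Elements still in buffers keep their keys. This defines an input $\kappa$, which is a permutation of the original input.

**Lemma 6.2.** *The key $\kappa(e)$ lies in the interval of every group on the path of $e$. The input $\kappa$ is admissible, and under $\kappa$ every set has exactly the elements it has in the replay.*

*Proof.* By (P1) and (P2), the intervals along a path are nested. The last one contains $\kappa(e)$, which proves the first claim.

For the rest, use induction over the operations. Creations and merges are immediate. Consider the $j$th split, whose set has the same elements under $\kappa$ as in the replay. By (P4) and the first claim, the elements that the replay sends to the lower set have keys at most $v_j$, and the others have larger keys. The replay preserves sizes, so exactly $k_j$ elements go to the lower set. These are the $k_j$ smallest elements, and the admissibility condition holds. ∎

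Let $\mathcal Y$ be the history of $\kappa$. By Lemma 6.2,
$$H(\mathcal Y)\le\log N.\tag{2}$$

### 6.2 Recovering paths from the history

The history does not record medians or slot boundaries. Nevertheless, it almost determines the paths.

For an element $e$, let $\ell_e$ be the largest threshold of a split that sent $e$ to the upper set. Let $r_e$ be the smallest threshold of a split that sent $e$ to the lower set. Use $-\infty$ and $\infty$, respectively, if there is no such split. Both values are determined by $\mathcal Y$, and $\ell_e<\kappa(e)\le r_e$.

**Lemma 6.3.** *Given $\mathcal Y$, the path of $e$ through its first $J$ proper divisions is determined by $J$, one further bit, and the part that $e$ takes at the $J$th of these divisions.*

*Proof.* There is nothing to prove for $J=0$. Otherwise, let $I$ be the interval of the group divided at the $J$th proper division. It contains $\kappa(e)$. By (P3), it also contains the threshold $v$ of a split in which $e$ takes part.

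If $\kappa(e)\le v$, then $\kappa(e)\le r_e\le v$, so $r_e\in I$. If $v<\kappa(e)$, then $v\le\ell_e<\kappa(e)$, so $\ell_e\in I$. The extra bit names a point $z\in\{\ell_e,r_e\}\cap I$.

All earlier intervals on the path contain $I$, and hence contain $z$. By (P1), at each earlier division $e$ took the unique part whose interval contains $z$. The first group of $e$ is fixed, and fusions involve no choice. ∎

To use this lemma we need a code for $J$. For an integer $s\ge1$, write $\lfloor J/s\rfloor$ in unary and $J\bmod s$ in binary. This is a prefix code of length at most
$$J/s+\lceil\log s\rceil+1.\tag{3}$$
The expected length of a prefix code bounds the corresponding conditional entropy. We apply this fact twice, first to the raw parts of the paths and then to the whole paths.

**Lemma 6.4.** $E_0\le2\log N+10n$.

*Proof.* Let $\mathcal P_0$ record the paths up to the time each element leaves the raw groups. Raw groups are never fused, and no element returns to them. Hence $H(\mathcal P_0)=E_0$.

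Let $J_e$ be the number of raw halvings on the path of $e$. Encode $\mathcal P_0$ given $\mathcal Y$ by Lemma 6.3, using (3) with $s=4$. The last part takes one bit to specify, so $e$ needs at most $J_e/4+5$ bits. By (1), $\sum_eJ_e\le2E_0$ in every replay. Together with (2), this gives
$$E_0=H(\mathcal P_0)\le H(\mathcal Y)+H(\mathcal P_0\mid\mathcal Y)\le\log N+E_0/2+5n.\qquad∎$$

**Lemma 6.5.** $n'\log b\le20E_0+O(qL^6)$.

*Proof.* At most $q$ groups are made from buffers. Those of size less than $b^{1.1}$ contain at most $qb^{1.1}$ elements in total, and $b^{1.1}\log b=O(L^6)$.

Now consider an element whose first group has size $s\ge b^{1.1}$. After $j$ halvings, its group has size at least $\lfloor s/2^j\rfloor$. It is sorted only when this size is less than $b$, which requires $j>0.1\log b$. By (1), there are at most $2E_0/(0.1\log b)$ such sorted elements. ∎

*Proof of Theorem 6.1.* The variable $\mathcal P_0$ determines which $n'$ elements enter sorted groups in the replay, and it determines the entire paths of all other elements.

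Encode the paths of these $n'$ elements by Lemma 6.3, now letting $J_e$ count all proper divisions on the path of $e$. Use (3) with $s=2b$. Divisions that are not proper involve no choice, so this determines the entire path. A division has $O(L)$ parts, so $e$ needs $J_e/(2b)+O(\log b)$ bits.

By (1), $\sum_eJ_e\le bE$. Therefore
$$E=H(\mathcal P)\le H(\mathcal P_0)+H(\mathcal Y)+H(\mathcal P\mid\mathcal P_0,\mathcal Y)\le E_0+\log N+E/2+O(n'\log b).$$
Rearranging and applying Lemmas 6.4 and 6.5 completes the proof. ∎

## 7 Instance-optimal lazy search trees

We first show that the running time is controlled by the quantities of Theorem 6.1.

**Lemma 7.1.** *The total running time is $O(m+E+n'\log b+qL^5)$.*

*Proof.* Let $h$ be the number of halvings. Each has entropy at least $b/2$, so
$$h\le2E/L^5.\tag{4}$$

*Marker trees.* A split raises the number of sets with a nonempty marker tree by at most two, and a merge of two such sets lowers it by one. So at most $2q$ merges involve two nonempty marker trees. All other merges, and all creations, take constant time.

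There are $O(q+h)$ marker insertions and $q$ marker tree splits. By Lemma 3.2, the marker trees cost $O((q+h)L^2)$ time and undergo $O((q+h)L^2)$ node modifications.

*Covering groups.* Let $P$ be the total, over all splits, of the number of groups that cover the threshold at the start of Step 3. Residents contribute $O(L)$ per split.

A loose group is counted at most once, since it is then divided. Loose groups arise in four ways.

- At most $q$ come from buffers.
- Exactly $h$ are halves returned in Step 3.
- $O((q+h)L^2)$ are former residents of modified nodes.
- The rest come from fusions that reach size $b$. Each of these that is counted in $P$ is halved, so at most $h$ are counted.

Hence $P=O((q+h)L^2)$.

*Scatters and endpoint trees.* Each covering group has one remnant, which is scattered into $O(L)$ pieces in $O(L^2)$ time. The endpoint trees therefore undergo $O(q+h+PL)$ operations. By Lemma 3.2, all this takes $O((q+h)L^5)$ time, which is $O(qL^5+E)$ by (4). The halvings of sorted groups take $O(hL)$ time and fit within this bound.

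*Thresholds and raw groups.* By Lemma 5.1, finding all thresholds takes $O((q+P)L^2)$ time plus $O(|G|)$ for each raw covering group $G$. The halvings applied to $G$ in Step 3 also take $O(|G|)$ time, since their sizes decrease geometrically.

If $|G|\ge b$, we charge this time to the entropy of its first halving. Otherwise $G$ is sorted at once, and such groups have total size at most $n'$. Sorting all raw remnants takes $O(n'\log b)$ time.

*Fusions.* Let $\Phi=\sum_G\log(|G|!)$, summed over the sorted groups. A fusion of sizes $s$ and $t$ raises $\Phi$ by $\log\binom{s+t}{s}$, and by Lemma 3.1 its time is at most proportional to this increase.

Sorting a raw group does not lower $\Phi$. Dividing a sorted group lowers $\Phi$ by exactly the entropy of the division. Initially $\Phi=0$, and at the end $\Phi\le n'\log(2b)$. So all fusions take $O(E+n'\log b)$ time. ∎

*Proof of Theorem 1.1.* For any fixed $L=\Theta(\log m)$, Lemma 7.1 and Theorem 6.1 give time $O(m+\log N+q\log^6m)$. Theorem 2.1 gives $\log N\le\mathrm{OPT}$.

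If $m$ is unknown, start with $L=2$ and keep a record of the operations. Whenever their number exceeds $2^L$, double $L$ and rebuild by executing the recorded operations again.

The last two values of $L$ are $\Theta(\log m)$. For each of them, the work done is a prefix of the work that this fixed value would do on the whole run, so the bound above applies. Each earlier value serves fewer than $\sqrt m$ operations. Since $N\le n!$ for every run, these earlier values cost $O(\sqrt m\log^7m)=O(m)$ in total. ∎

**Other operations.** We can also split at a given key $u$, by skipping Step 2 and using $v=u$. We record this operation in $\sigma$ as a split at the resulting rank, with threshold $u$. If that rank is $0$, nothing is reported. The analysis only uses that exactly $k_j$ keys of the set are at most $v_j$, so Theorem 1.1 holds for the recorded sequence. Associating a rank with each query in this way follows [SW20].

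The remaining operations of a sorted dictionary now follow.

- An insertion is a `MakeSet` and a `Merge`, and does not count toward $q$.
- Rank, select, membership, predecessor, and successor queries use $O(1)$ splits, followed by merges.
- Deleting an element from a given set isolates it with two splits and merges the other two parts.
- Extracting the $k$ smallest elements is one split. The extracted elements form a set that supports all operations.

Finally, we compare $\log N$ with earlier bounds. Let the thresholds cut the $n$ keys into gaps $\Delta_i$, and define $B$, $q_e$, and $s_j$ as in Section 1.

**Corollary 7.2.** *The running time is*
$$O\Big(m+q\log^6m+\min\Big\{B,\;\sum_e\log(q_e+1),\;\sum_j\log\binom{s_j}{k_j}\Big\}\Big).$$
*There are runs served in $O(n)$ time on which all three terms of the minimum are $\Omega(n\log n)$.*

*Proof.* The history of an admissible input is determined by the gap that contains each element's key. Hence $N\le n!/\prod_i|\Delta_i|!\le2^B$.

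The sets visited by $e$ are determined by the position of its key among the $q_e$ thresholds that it can meet. Hence $N\le\prod_e(q_e+1)$.

Given the earlier splits, the $j$th split has at most $\binom{s_j}{k_j}$ outcomes. This gives the third bound.

For the separation, let $n=t^3$ with $t$ even. Build $t$ sets of size $t^2$ with disjoint key ranges. For each set, split it at its median and merge the two halves again, $t$ times. Then $m=O(n)$, $q=t^2$, and $N\le2^n$, so the running time is $O(n)$. On the other hand, every gap has size at most $t^2$, every $q_e$ equals $t$, and the third sum is $\Omega(tn)$. ∎

## 8 Conclusion

We have shown that one online data structure serves every sequence of creations, arbitrary merges, and splits within a constant factor of the best offline comparison algorithm for that sequence, up to constant time per operation and polylogarithmic time per split. The argument also determines the offline complexity: up to the same terms and a constant factor, it is the logarithm of the number of histories.

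The main remaining question is whether the overhead per split can be lowered from $O(\log^6m)$ to $O(\log m)$. That would also recover the bound of Iacono and Özkan [IÖ10] when splits are frequent. It would be interesting to add constant-time decrease-key under the conditions of [SZ22]. Finally, our lower bound uses the fact that every split reports its threshold. Splits that report nothing, like the silent deletions of [BGK26], would call for a smaller benchmark.
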